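\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\geu}{g_{eucl}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of boundary regularity for capillary varifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $\eps$-regularity theorem of De Masi, Edelen, Gasparetto and Li for capillary varifolds near a half-plane of angle different from $\pi/2$. As in their theorem, the metric and the prescribed angle are $C^1$ and the mean curvature is bounded. The proof uses no first variation bound, no dimension reduction and no Harnack inequality, and it does not quote Allard's interior regularity theorem. In an appendix we deduce their first variation bound from the same lemmas.
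\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A liquid at rest in a container is a critical point of the Gauss free energy, in which the wetted part of the wall is counted with a weight $\cos\beta$. If the free surface is smooth, it meets the wall at the angle $\beta$. This paper concerns the regularity, near the wall, of free surfaces which are only known to be varifolds.

For minimizers, $\eps$-regularity is due to Taylor \cite{Ta} and De Philippis--Maggi \cite{DM}. For varifolds with $\beta\equiv\pi/2$ it is due to Gr\"uter--Jost \cite{GJ}. Varifolds with other contact angles were introduced by Kagaya--Tonegawa \cite{KT}, and two proofs of an Allard type theorem for them are known to us. Wang \cite{Wa} uses Simon's method for cylindrical tangent cones, and assumes that the free surface has bounded first variation. De Masi--Edelen--Gasparetto--Li \cite{DEGL} prove such a bound from a density hypothesis, and then use a viscosity method. Our aim is a much shorter proof of the theorem of \cite{DEGL}.

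We work in $\R^{n+1}$, $n\geq1$. The wall is $W=\{x_1=0\}$, and $t=-x_1$ is the height above it. Given a metric $g$, we write $\nu_g=\nabla^gx_1/|\nabla^gx_1|_g$.

\begin{definition}
Let $g$ be a $C^1$ metric on an open set $U$, let $b\in C^1(U;[-1,1])$, and let $S\subset W\cap U$ be measurable. Let $V_I$ be a rectifiable $n$-varifold in $(U,g)$ of multiplicity at least $1$, with tangent planes $T$ and with mass measure $\mu$ concentrated on $\{t>0\}$. Put $V_B=b[S]_g$. We call $V=V_I+V_B$ a \emph{capillary varifold} if, for some bounded vector field $H$,
\begin{equation}\label{eq:cap}
\int\dv^g_TX\,d\mu+\int_S\dv^g_W(bX)\,d\cH^n_g=-\int g(H,X)\,d\mu
\end{equation}
for all $X\in C^1_c(U;\R^{n+1})$ tangent to $W$. We call $V$ \emph{integral} if $V_I$ is. We write
\[
M=\spt\mu,\qquad \Gamma=M\cap W,\qquad
\Lambda=\max\{\|H\|_{L^\infty},\,|g-\geu|_{C^1},\,|Db|_{C^0}\},
\]
and we call $V$ \emph{stationary} if $\Lambda=0$.
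\end{definition}

The $(\beta,S)$-capillary varifolds of \cite{DEGL} with bounded mean curvature are integral capillary varifolds with $b=\cos\beta$. The model is
\[
V^{(\theta)}=[P_\theta^-]+\cos\theta\,[W\cap\{x_{n+1}<0\}],
\]
where $\nu_\theta=\cos\theta\,e_1+\sin\theta\,e_{n+1}$, $P_\theta=\nu_\theta^\perp$ and $P^-_\theta=P_\theta\cap\{t\geq0\}$. When $U=B_1$, the density hypothesis is imposed on
\[
m(V)=\frac1{\omega_n}\Big(\mu(B_1)+\int_Sb\,d\cH^n_g\Big)+\max\{-b(0),0\}.
\]
For the model, $m(V^{(\theta)})=(1+|\cos\theta|)/2$.

\subsection{Allard type regularity theorems}

\begin{theorem}[Allard type regularity]\label{thm:main}
Given $\theta\in(0,\pi)\setminus\{\pi/2\}$ and $\alpha,\lambda_0\in(0,1)$, there are $\delta,C>0$, depending only on $n,\theta,\alpha,\lambda_0$, with the following property. Let $V$ be an integral capillary varifold in $B_1$ with
\[
M\cap B_{1/2}\neq\emptyset,\qquad m(V)\leq\lambda_0,\qquad
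E:=\max\Big\{\sup_{x\in M}|\nu_\theta\cdot x|,\ \Lambda\Big\}\leq\delta .
\]
Then there is a function $u$ on $\Omega=P_\theta^-\cap B_{2/3}$ such that
\[
M\cap B_{1/2}=\{y+u(y)e_{n+1}:y\in\Omega\}\cap B_{1/2},\qquad |u|_{C^{1,\alpha}(\Omega)}\leq CE .
\]
In $B_{1/2}$, and up to a null set, $S$ is the part of $W$ on one side of this graph. The $g$-unit normal $N$ of the graph which points to the other side satisfies $g(N,\nu_g)=b$ on $\Gamma\cap B_{1/2}$.
\end{theorem}

\begin{cor}[Second version]\label{cor:second}
Let $\theta\in(0,\pi)\setminus\{\pi/2\}$. Let $V_i$ be integral capillary varifolds in $B_1$ with $\Lambda_i\to0$, $b_i\to\cos\theta$, and $V_i\to V^{(\theta)}$ as signed varifolds. Then for large $i$ Theorem \ref{thm:main} applies to $V_i$ dilated by the factor $2$, with $E_i\to0$.
\end{cor}

\begin{remark}
The choice $\alpha=1/2$, $\lambda_0=3/4+|\cos\theta|/4$ gives \cite[Theorem 1.11]{DEGL} and its quantitative form \cite[Theorem 7.1]{DEGL}, where $\cos\beta>0$ by convention. As there, $b$ is not assumed to be close to $\pm\cos\theta$. Corollary \ref{cor:second} gives \cite[Theorem 1.15]{DEGL}. The first variation bound \cite[Theorem 1.6]{DEGL} is not needed for these results. We recover it separately as Theorem \ref{thm:fv}.
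\end{remark}

\subsection{Idea of proof and plan of the paper}

We keep the outline of \cite{DEGL}: Young's law holds at touching points, and this yields an improvement of flatness in the manner of Savin \cite{Sa} and De Silva \cite{DS}. Each of the three main parts is done differently. Section \ref{sec:prelim} proves the standard tools for $C^1$ metrics.

\medskip
\textbf{Compactness.} The height $t$ is almost harmonic on $M$ and vanishes on $W$. If the mass ratios at the wall are less than $1$, the mean value inequality forces $t$ to grow geometrically along a chain of points of $M$. So $M$ cannot collapse onto the wall, and this alone gives the compactness theorem of Section \ref{sec:compact}. It replaces the tilt-excess iteration, the estimates for the boundary measure and the perimeter bound for $S$ in \cite[Section 3]{DEGL}. A weight depending on $t$ is already used in \cite[Lemma 3.6]{DEGL}, and such chains are familiar from Caffarelli's nondegeneracy argument \cite{Ca}.

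\medskip
\textbf{Decay.} In Section \ref{sec:decay} we take the upper and lower limits of the normalized heights, as in Barles--Perthame \cite{BP}. Off the wall they agree by the mean value inequality. This step is a limiting form of the two-weight argument of De Philippis--Gasparetto--Schulze \cite{DGS}. After reflection one limit is subharmonic and the other is superharmonic, so they agree on the wall too. The partial Harnack inequality of \cite[Section 5]{DEGL} is therefore unnecessary, and a single iteration treats interior and boundary points.

\medskip
\textbf{Young's law.} One must exclude points of $\Gamma$ where $S$ disappears in the blow-up. As in \cite[Lemma 4.4]{DEGL}, continuity in the scale reduces this to a Liouville theorem. In Section \ref{sec:max} we prove that theorem with one explicit barrier, which finds a point whose tangent cone lies in a wedge. Such a cone is a half-plane, by a rotation argument that goes back to Allard \cite[Section 5]{Al2}; see \cite{DM,DNR} for related uses of wedges in capillarity. This replaces the two inductions on the dimension in \cite[Section 4]{DEGL}. Section \ref{sec:main} assembles the proof.

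\section{Preliminaries}\label{sec:prelim}

Balls, gradients and divergences are Euclidean unless $g$ is displayed. Constants $C$ depend only on $n$ and on fixed parameters such as $\theta,\alpha,\lambda$. We always assume that $\Lambda$ is below a small dimensional constant, and that radii are at most $1$ unless $\Lambda=0$. Convergence of closed sets is local Hausdorff (Kuratowski) convergence.

We quote two facts about a Euclidean stationary $n$-varifold in an open set $O$.
\begin{itemize}
\item \emph{Constancy} \cite[Theorem 41.1]{Si}: if it is supported in a hyperplane $P$ and $P\cap O$ is connected, then it is a constant multiple of $[P\cap O]$.
\item \emph{Rectifiability} \cite{Al1}, \cite[Theorem 42.4]{Si}: if its density is at least $1$ on its support, then it is rectifiable, with multiplicity at least $1$.
\end{itemize}

\subsection{Capillary varifolds}

By the divergence theorem, \eqref{eq:cap} is preserved when $(S,b)$ is replaced by $(W\setminus S,-b)$. We call this \emph{swapping}. If $U\subset\{t>0\}$, then $S$ and $b$ play no role, and we may move $V$ rigidly within $\{t>0\}$.

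The wall term in \eqref{eq:cap} equals $\int_S\dv_W(b\sqrt g\,X)\,d\cH^n$, where $\sqrt g$ is the area element of $W$. So if $b$ does not vanish, $1_S$ is a.e.\ constant on each component of $(W\cap U)\setminus M$. We call the component \emph{wet} or \emph{dry} according as the constant is $1$ or $0$.

Given $x$, Gram--Schmidt provides an affine map which preserves $\{t\geq0\}$, has linear part within $C\Lambda$ of the identity, and turns $g(x)$ into $\geu$. We call this \emph{normalizing at $x$}. After normalizing, $|g(y)-\geu|\leq C\Lambda|y-x|$, so dilating $B_r(x)$ to unit size replaces $\Lambda$ by at most $C\Lambda r$. Moreover, for $X$ tangent to $W$ and supported in a ball $B_R(x)\subset U$, \eqref{eq:cap} gives
\begin{equation}\label{eq:frozen}
\Big|\int\dv_TX\,d\mu+b(x)\int_S\dv_WX\,d\cH^n\Big|
\leq C\Lambda\int\big(|X|+|y-x||DX|\big)\,d(\mu+\cH^n\llcorner W)(y).
\end{equation}
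If $X=0$ on $W$, the wall terms on both sides can be omitted.

Suppose that $V$ is stationary in a ball, with $b\equiv c$, and that $V_I$ is $k$ times a half-plane whose edge $A\subset W$ meets the ball. Write the half-plane as $A+[0,\infty)(\cos\vartheta\,e-\sin\vartheta\,e_1)$, with $e\in W$ a unit normal of $A$ and $\vartheta\in(0,\pi)$. Let $\chi_\pm\in\{0,1\}$ be the values of $1_S$ on the sides $\pm e$ of $A$ (take $\chi_\pm=0$ if $c=0$). Testing \eqref{eq:cap} with fields $\zeta e$ gives
\begin{equation}\label{eq:balance}
k\cos\vartheta=c\,(\chi_--\chi_+).
\end{equation}

\subsection{Interior maximum principle}

Let $F\in C^2$ and $0\leq G\in C^1_c(U)$, with $F\leq0$ on $W\cap\spt G$. Test \eqref{eq:cap} with $\psi(F)G\nabla^gF$, where $\psi$ is nondecreasing and vanishes on $(-\infty,0]$. The term containing $\psi'$ is nonnegative. Dropping it and letting $\psi\uparrow1_{(0,\infty)}$, we get
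\begin{equation}\label{eq:sub}
\int_{\{F>0\}}\Big(\dv^g_T(G\nabla^gF)+G\,g(H,\nabla^gF)\Big)d\mu\leq0 .
\end{equation}
This implies the usual maximum principle (cf.\ \cite{Wh}).

\begin{lemma}\label{lem:max}
Let $f\in C^2$. Suppose $f|_M$ has a local maximum at $p\notin W$, and $Df(p)\neq0$. Then, with $P=Df(p)^\perp$,
\[
\tr_PD^2f(p)\leq C\Lambda\big(|Df(p)|+|D^2f(p)|\big).
\]
\end{lemma}

\begin{proof}
Assume $f(p)=0$ and fix $K>0$. Apply \eqref{eq:sub} to $F=f+Kf^2-|x-p|^4+\tau$, with $G$ equal to $1$ near $p$ and of small support. The set $M\cap\spt G\cap\{F>0\}$ has positive measure, and it shrinks to $p$ as $\tau\downarrow0$. So there is a hyperplane $T_K$ such that, at $p$,
\[
\dv^g_{T_K}\nabla^gf+2K|\nabla^g_{T_K}f|_g^2\leq C\Lambda|Df| .
\]
As $K\to\infty$ this forces $T_K\to P$, and hence $\dv^g_P\nabla^gf\leq C\Lambda|Df|$ at $p$.
\end{proof}

\subsection{Monotonicity}

For $t(x)\geq0$ let $B^*_r(x)$ be the ball for the constant metric $g(x)$, and let $\tilde B^*_r(x)$ be its mirror image in $W$ for that metric. If $b(x)\geq0$, put
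\[
\Theta(x,r)=\frac{\mu(B^*_r(x))+\mu(\tilde B^*_r(x))+2b(x)\cH^n_{g(x)}(S\cap B^*_r(x))}{2\omega_nr^n}.
\]
If $b(x)<0$, swap first. Normalizing does not change $\Theta$. For $\lambda\in(0,1)$ we consider the condition
\begin{equation}\label{eq:D}\tag{$\mathrm D_\lambda$}
\Theta(x,r)\leq\lambda\quad\text{whenever } t(x)\geq0 \text{ and } B^*_r(x)\subset U .
\end{equation}
It implies $\mu(B^*_r(x))\leq2\lambda\omega_nr^n$.

The next two lemmas are versions of the reflected monotonicity formula of \cite{GJ,KT} and of the weighted one of \cite{DGS}. Both use, for $0<r<R$, the field $Y(z)=(\max\{|z|,r\}^{-n}-R^{-n})_+\,z$. With $z^\perp$ the component of $z$ normal to $T$,
\begin{equation}\label{eq:Y}
\dv_TY=\frac n{r^n}1_{B_r}-\frac n{R^n}1_{B_R}+n\frac{|z^\perp|^2}{|z|^{n+2}}1_{B_R\setminus B_r},
\qquad |Y|+|z||DY|\leq C\max\{|z|,r\}^{1-n}1_{B_R}.
\end{equation}
Summing over dyadic annuli gives, for any measure $\rho$,
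\begin{equation}\label{eq:dyadic}
\int_{B_R}\max\{|z|,r\}^{1-n}d\rho\leq CR\sup_{r\leq s\leq R}s^{-n}\rho(B_s).
\end{equation}
Although $Y$ is only Lipschitz, smoothing its radial profile justifies its use when the spheres of radii $r$ and $R$ have measure zero. Other radii follow by approximation from below.

\begin{lemma}[Monotonicity]\label{lem:mono}
If $t(x)\geq0$, $B^*_R(x)\subset U$ and $r<R$, then
\[
\Theta(x,r)\leq(1+C\Lambda R)\,\Theta(x,R)+C\Lambda R .
\]
In particular $\Theta(x)=\lim_{r\to0}\Theta(x,r)$ exists. If $V$ is stationary in $\R^{n+1}$, $x\in W$, and $\Theta(x,\cdot)$ is constant, then $y-x\in T$ for $\mu$-a.e.\ $y$, and $V$ is a cone with vertex $x$.
\end{lemma}

\begin{proof}
Normalize at $x$ and swap so that $b(x)\geq0$. Let $\tilde x$ be the mirror image of $x$. The field $X(y)=Y(y-x)+Y(y-\tilde x)$ is tangent to $W$, and $|y-x|\leq|y-\tilde x|$ on $\{t\geq0\}$. So \eqref{eq:frozen}, \eqref{eq:Y} and \eqref{eq:dyadic} give
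\[
\Theta(x,r)-\Theta(x,R)\leq C\Lambda R\Big(1+\sup_{r\leq s\leq R}\Theta(x,s)\Big).
\]
The same bound holds with any $s\in[r,R]$ in place of $r$ on the left, so the supremum can be absorbed.

In the case of equality, the last term of $\dv_TY$ vanishes a.e., that is, $y-x\in T$. Testing \eqref{eq:cap} with $\zeta(y)(y-x)$ then gives $\int(n\zeta+(y-x)\cdot D\zeta)\,d(\mu+b\cH^n\llcorner S)=0$ for all $\zeta\in C^1_c$. This is dilation invariance.
\end{proof}

\begin{lemma}[Mean value inequality]\label{lem:mean}
Assume \eqref{eq:D}. Let $x\in M\setminus W$ and $B=B^*_R(x)\subset U$. Let $f$ be an affine function which is positive on $(M\setminus W)\cap B$ and vanishes on $W\cap B$. Then
\[
f(x)\leq\frac1{\omega_nR^n}\int_Bf\,d\mu+C\Lambda R\big(f(x)+R|Df|\big).
\]
\end{lemma}

\begin{proof}
Normalize at $x$, center $Y$ at $x$, and let $\mathcal E=C\Lambda R(f(x)+R|Df|)$. Write $Y=-DG$, with $G\geq0$ radial and zero outside $B$. Then $\int G\,d\mu\leq\int_0^Rs^{1-n}\mu(B_s(x))\,ds\leq CR^2$. Apply \eqref{eq:frozen} to $fY$, which vanishes on $W$, and apply \eqref{eq:sub} to $F=f$. By \eqref{eq:dyadic}, the results are
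\[
\int\big(f\dv_TY+Y\cdot\nabla_Tf\big)\,d\mu\leq\mathcal E,\qquad -\int Y\cdot\nabla_Tf\,d\mu\leq\mathcal E .
\]
Add them and use \eqref{eq:Y} to get $r^{-n}\int_{B_r(x)}f\,d\mu\leq R^{-n}\int_Bf\,d\mu+2\mathcal E$. Letting $r\to0$ proves the lemma when $\mu$ has density at least $1$ at $x$. Such points are dense in $M$, and the general case follows by approximating $B$ from inside with balls centered at them.
\end{proof}

\section{Nondegeneracy and compactness}\label{sec:compact}

The result of this section is that, under \eqref{eq:D}, the interior and boundary parts converge separately.

\begin{theorem}[Compactness]\label{thm:compact}
Let $V_i$ be capillary varifolds in $U_i$ satisfying \eqref{eq:D}, and let $c\in[0,1]$. Suppose each $U'\Subset U$ lies in $U_i$ for large $i$, with $\Lambda_i\to0$ and $b_i\to c$ on $U'$. Then along a subsequence there is a stationary capillary varifold $V$ in $U$, with $b\equiv c$ and satisfying \eqref{eq:D}, such that:
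\begin{enumerate}
\item $V_{I,i}\to V_I$ as varifolds in $U$, $M_i\to M$, and $\cH^n(\Gamma)=0$;
\item if $c>0$, then on each compact subset of $(W\cap U)\setminus M$ we have $1_{S_i}=1_S$ a.e.\ for large $i$. In particular $1_{S_i}\to1_S$ in $L^1_{loc}$.
\end{enumerate}
\end{theorem}

\begin{lemma}[Nondegeneracy]\label{lem:nondeg}
There is $\kappa(n,\lambda)>0$ such that, if \eqref{eq:D} holds, $\Lambda\leq\kappa$, $x\in M$ and $B_r(x)\subset U$, then
\[
\mu\big(B_r(x)\cap\{t\geq\kappa r\}\big)\geq\kappa r^n .
\]
\end{lemma}

\begin{proof}
Fix $K\geq3$ with $\lambda'=\lambda(1+3/K)^n<1$. Let $y\in M\setminus W$, put $R=Kt(y)$, and suppose $B_{4R}(y)\subset B_r(x)$. The ball $B^*_R(y)$ lies both in $B^*_{R+3t(y)}(y)$ and in its mirror image, so $\mu(B^*_R(y))\leq\lambda'\omega_nR^n$. Lemma \ref{lem:mean} with $f=t$ gives
\[
(1-C\Lambda K)\,t(y)\leq\lambda'\sup_{M\cap B^*_R(y)}t .
\]
So for small $\Lambda$ there are $a(n,\lambda)>1$ and $y^+\in M$ with
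\begin{equation}\label{eq:grow}
t(y^+)\geq a\,t(y),\qquad |y^+-y|\leq2Kt(y)\leq L\big(t(y^+)-t(y)\big),\qquad L:=\frac{2K}{a-1}.
\end{equation}

Since $M\setminus W$ is dense in $M$, we may assume $t(x)>0$. Let $y$ maximize $t$ on the compact set
\[
\{y\in M:\ |y-x|\leq r/2,\ \ |y-x|\leq Lt(y)\},
\]
which contains $x$. If $(L+4K)t(y)\leq r/2$, then $y^+$ exists, and by \eqref{eq:grow} it lies in the same set and has larger height. Hence $t(y)\geq r/C$. Now apply Lemma \ref{lem:mean} with $f=1$ in a ball around $y$ of radius a small multiple of $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
Along a subsequence, $V_{I,i}$ converges to a varifold $V_I$ with mass measure $\mu$, and $M_i$ converges to a closed set $M\supset\spt\mu$. For $x\in M$ and small $r$, Lemma \ref{lem:nondeg} and \eqref{eq:D} give
\[
\kappa r^n\leq\mu\big(\overline{B_r(x)}\setminus W\big),\qquad \mu(B_r(x))\leq Cr^n .
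\]
Thus $M=\spt\mu$. The measure $\mu\llcorner\{t>0\}$ is singular with respect to $\cH^n\llcorner W$, so its $n$-density vanishes $\cH^n$-a.e.\ on $W$. The lower bound therefore gives $\cH^n(\Gamma)=0$, and then the upper bound gives $\mu(W)=0$.

In $\{t>0\}$ the varifold $V_I$ is stationary. Its density is at least $1$ on $M\setminus W$, as we see by passing to the limit in Lemma \ref{lem:mean} with $f=1$. So it is rectifiable with multiplicity at least $1$.

If $c>0$, each connected open set compactly contained in $(W\cap U)\setminus M$ is entirely wet or entirely dry for $V_i$ when $i$ is large. A diagonal subsequence then defines $S$ and gives (2). If $c=0$, take $S=\emptyset$. In both cases \eqref{eq:cap} and \eqref{eq:D} pass to the limit.
\end{proof}

\begin{remark}[Tangent cones]
Assume \eqref{eq:D} and let $p\in\Gamma$. Normalize at $p$ and swap so that $b(p)\geq0$. By Theorem \ref{thm:compact}, blow-ups at $p$ subconverge to a stationary $V'$ in $\R^{n+1}$ with $0\in\Gamma'$ and $\Theta'(0,r)=\Theta(p)$ for all $r$. By Lemma \ref{lem:mono}, $V'$ is a cone. We call it a \emph{tangent cone} at $p$.
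\end{remark}

\section{Decay estimate}\label{sec:decay}

In this section we assume the following viscosity form of Young's law. It is verified in Section \ref{sec:max}, which uses the results below only when $\Gamma=\emptyset$.

\begin{definition}\label{def:young}
Let $p\in\Gamma$ and $b(p)>0$. We say that \emph{Young's law holds at $p$} if the following is true. Whenever $f\in C^1$, $f|_M$ has a local maximum at $p$, and $Df(p)\notin\R e_1$, the vector $N=\nabla^gf/|\nabla^gf|_g$ satisfies at $p$:
\begin{enumerate}
\item $g(N,\nu_g)\geq-b$;
\item $g(N,\nu_g)\geq b$, if $W\cap\{f>f(p)\}$ is dry near $p$.
\end{enumerate}
\end{definition}

Fix $\theta\in(0,\pi/2)$ and $\alpha,\lambda\in(0,1)$. We call $(V,x)$ \emph{admissible} if $V$ is a capillary varifold in $B_1(x)$ satisfying \eqref{eq:D}, $x\in M$, and Young's law holds at every point of $\Gamma$. The height $t(x)$ is arbitrary.

\begin{theorem}[Decay estimate]\label{thm:decay}
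There are $\eps_1,C>0$ such that, if $(V,x)$ is admissible and
\[
E':=\max\Big\{\sup_{y\in M}|\nu_\theta\cdot(y-x)|,\ |b-\cos\theta|_{C^0},\ \Lambda\Big\}\leq\eps_1,
\]
then there is a unit vector $N_x$ with
\begin{equation}\label{eq:decay}
|N_x-\nu_\theta|\leq CE',\qquad |N_x\cdot(y-x)|\leq CE'|y-x|^{1+\alpha}\quad\text{for all }y\in M .
\end{equation}
\end{theorem}

Given a unit vector $\nu$, we say that $V$ is \emph{$\eps$-flat in $B_r(x)$ with normal $\nu$} if $|\nu\cdot(y-x)|\leq\eps r$ on $M\cap B_r(x)$, and either $t(x)\geq r$ or $\nu\cdot e_1=b(x)$.

\begin{lemma}[Improvement of flatness]\label{lem:flat}
There are $\eta\in(0,1)$ and $\eps_0,C>0$ with the following property. Let $(V,x)$ be admissible and $\eps$-flat in $B_1(x)$ with normal $\nu$, where
\[
0<\eps\leq\eps_0,\qquad |b-\cos\theta|\leq\eps_0,\qquad \Lambda\leq\eps_0\eps .
\]
Then $V$ is $\eta^\alpha\eps$-flat in $B_\eta(x)$ with a normal $\nu'$ such that $|\nu'-\nu|\leq C\eps$.
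\end{lemma}

\begin{proof}
The constants $\eta<(\sin\theta)/4$ and $C$ are fixed in Step 4 in terms of $n,\theta,\alpha$. Suppose there are counterexamples $(V_i,x_i,\nu_i,\eps_i)$ with $\eps_0\to0$. After passing to a subsequence and applying rigid motions, $x_i\to x$, $\nu_i\to\nu$, and one of the following holds for all $i$:
\begin{itemize}
\item $t(x_i)=1$, so that $B_1(x_i)$ misses the wall;
\item $\nu_i=\nu_{\theta_i}$, where $\cos\theta_i=b_i(x_i)$ and $\theta_i\to\theta$.
\end{itemize}
Let $Q=(x+\nu^\perp)\cap B_1(x)$ and $Q^-=Q\cap\{t\geq0\}$. By Theorem \ref{thm:compact} and constancy, $V_{I,i}\to k[Q^-]$ with $k\geq1$, and $M_i\to Q^-$. If $Q$ meets $W$, then \eqref{eq:balance} holds with $e=e_{n+1}$ and $\vartheta=\theta$, and it forces $\chi_+=0$. In that case,
\begin{equation}\label{eq:dry}
\text{each compact subset of }\{y\in W\cap B_1(x):\nu\cdot(y-x)>0\}\text{ is dry for large }i .
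\end{equation}

Put $h_i(y)=\nu_i\cdot(y-x_i)/\eps_i$. Along a subsequence the sets $\{(y,h_i(y)):y\in M_i\}$ converge to a closed subset of $Q^-\times[-1,1]$ with nonempty fibers. Let $\overline u(y)$ and $\underline u(y)$ be the maximum and the minimum of the fiber over $y$. Both $\overline u$ and $-\underline u$ are upper semicontinuous.

\medskip
\emph{Step 1: $\overline u=\underline u$ off the wall.} Let $y\in Q^-\setminus W$, $d=\overline u(y)-\underline u(y)$ and $\tau>0$. For $r$ small and $i$ large, the affine functions
\[
f_i^+=h_i-\underline u(y)+\tau,\qquad f_i^-=\overline u(y)+\tau-h_i
\]
are positive on $M_i\cap B_{2r}(y)$. Their sum is $d+2\tau$. Choose $y_i^\pm\in M_i$ with $y_i^\pm\to y$ and $f_i^\pm(y_i^\pm)\to d+\tau$. Apply Lemma \ref{lem:mean} to $f_i^\pm$ in $B^*_r(y_i^\pm)$ and add the two inequalities. The errors tend to zero because $\Lambda_i/\eps_i\to0$. The union of the two balls has mass at most $(2\lambda+o(1))\omega_nr^n$. So
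\[
2(d+\tau)\leq2\lambda(d+2\tau).
\]
Letting $\tau\to0$ gives $d=0$.

\medskip
\emph{Step 2: Touching.} Let $w$ be $\overline u$ or $-\underline u$. Let $\varphi$ be a smooth function near $y\in Q^-$ in $Q$, such that $\Delta\varphi(y)<0$ and $w-\varphi$ has a local maximum on $Q^-$ at $y$. We claim that
\begin{equation}\label{eq:touch}
y\in W\quad\text{and}\quad D\varphi(y)\cdot e_1\leq0 .
\end{equation}
Adding $|\cdot-y|^4$ to $\varphi$ makes the maximum strict. Extend $\varphi$ to be constant in the direction $\nu$, and put $f_i=\eps_i(\pm h_i-\varphi)$, with the upper sign if $w=\overline u$. For small fixed $\rho$, the maximum of $f_i$ on $M_i\cap\overline{B_\rho(y)}$ is attained at points $y_i\to y$. Since $\nu_i\cdot D\varphi\to0$,
\[
Df_i=\pm\nu_i-\eps_iD\varphi,\qquad |Df_i|=1+o(\eps_i).
\]
If $y_i\notin W$ for infinitely many $i$, then Lemma \ref{lem:max}, divided by $\eps_i$, gives $\Delta\varphi(y)\geq0$ in the limit. So $y_i\in W$ for large $i$, and $y\in W$.

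For the upper sign, $W\cap B_{\rho/4}(y)\cap\{f_i>f_i(y_i)\}$ is dry. Indeed, $f_i$ increases in the direction $e_{n+1}$. So for $z$ in this set, the segment from $z$ to $z+\frac\rho2e_{n+1}$ misses $M_i$, and its endpoint is dry by \eqref{eq:dry}. For either sign, Young's law now gives
\[
\pm\cos\theta_i-\eps_iD\varphi(y_i)\cdot e_1\ \geq\ \pm b_i(y_i)-o(\eps_i)\ =\ \pm\cos\theta_i-o(\eps_i).
\]
This proves \eqref{eq:touch}.

\medskip
\emph{Step 3: The limit is harmonic.} Let $B\Subset Q$ be a disc with center $z$, such that either $\overline B\subset\{t>0\}$ or $z\in W$. In the second case, extend $w$ to $\overline B$ by even reflection across $Q\cap W$. Let $v\in C^0(\overline B)$ be harmonic in $B$, even in the second case, with $v\geq w$ on $\partial B$. For $\tau>0$, the function
\[
\varphi=v-\tau\big(t+|\cdot-z|^2\big)
\]
on $B$ has $\Delta\varphi<0$, and $D\varphi\cdot e_1=\tau\sin^2\theta>0$ on $B\cap W$. By Step 2, the maximum of $w-\varphi$ on $\overline B\cap Q^-$ is attained on $\partial B$. Letting $\tau\to0$ gives $w\leq v$ in $B$.

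Now let the boundary values of $v$ decrease to those of $w$. We find that, in $B$, $\overline u$ is at most the Poisson integral of $\overline u|_{\partial B}$, and $\underline u$ is at least the Poisson integral of $\underline u|_{\partial B}$. By Step 1 these two integrals coincide. Hence $\overline u=\underline u=:u$ on all of $Q^-$, and $u$, extended evenly if $Q$ meets $W$, is harmonic on $Q$. Also $|u|\leq1$ and $u(x)=0$.

\medskip
\emph{Step 4: The new normal.} We have $|Du|+|D^2u|\leq C(n)$ on $Q\cap B_{1/2}(x)$. If $t(x)>\eta$, let $a=Du(x)$, and let $\nu_i'$ be the unit vector in the direction of $\nu_i-\eps_ia$. If $t(x)\leq\eta$, let $x'$ be the point of $Q\cap W$ nearest to $x$, so that $|x'-x|\leq\eta/\sin\theta$, and let $a=Du(x')$. Since $u$ is even, $a$ is orthogonal to $e_1$ and $e_{n+1}$, and we put
\[
\nu_i'=\cos\theta_i\,e_1-\eps_ia+\big(\sin^2\theta_i-\eps_i^2|a|^2\big)^{1/2}e_{n+1}.
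\]
For large $i$, we thus have $t(x_i)\geq\eta$ or $\nu_i'\cdot e_1=b_i(x_i)$. In both cases $\nu_i'=\nu_i-\eps_ia+o(\eps_i)$, so
\[
\limsup_{i\to\infty}\ \sup_{y\in M_i\cap B_\eta(x_i)}\frac{|\nu_i'\cdot(y-x_i)|}{\eps_i}
\leq\sup_{y\in Q\cap B_\eta(x)}|u(y)-a\cdot(y-x)|\leq C(n,\theta)\eta^2 .
\]
Choose $\eta$ so that the right side is less than $\eta^{1+\alpha}$, and $C=C(n)+1$. Then $V_i$ is not a counterexample for large $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
We may assume $E'>0$. Normalize at $x$ and dilate $B_{1/2}(x)$ to unit size. This changes the hypothesis and the conclusion only by constant factors. Then $V$ is $\eps$-flat in $B_1(x)$ with normal $\nu^{(0)}=\nu_{\arccos b(x)}$, where $\eps=CE'/\eps_0$. At scale $\eta^j$ the rescaled $\Lambda$ is at most $CE'\eta^j\leq\eps_0\eta^{j\alpha}\eps$. So, for $\eps_1$ small, Lemma \ref{lem:flat} shows inductively that $V$ is $\eta^{j\alpha}\eps$-flat in $B_{\eta^j}(x)$, with normals satisfying $|\nu^{(j+1)}-\nu^{(j)}|\leq C\eta^{j\alpha}\eps$. Take $N_x=\lim_j\nu^{(j)}$.
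\end{proof}

\begin{cor}[Multiplicity one]\label{cor:one}
In Theorem \ref{thm:compact}, suppose that the $V_i$ are integral and that $V_I\neq0$ is $k$ times a half-plane. Then $k=1$.
\end{cor}

\begin{proof}
We know that $k\geq1$. Let $B\Subset U\cap\{t>0\}$ be a small ball centered on $M$. Near $B$ there is no wall, so after a rotation we may assume that $M$ is parallel to $P_\theta$, and we may set $b_i=\cos\theta$. Theorem \ref{thm:decay} applies, at a fixed scale, at every point of $M_i\cap B$. It shows that $M_i\cap B$ is a graph over part of $M\cap B$ with Lipschitz constant $o(1)$. The multiplicity of $V_{I,i}$ is an integer not exceeding $2\lambda$, so it is $1$. Hence $\mu_i(B)\leq(1+o(1))\cH^n(M\cap B)$, and $k\leq1$.
\end{proof}

\section{Boundary maximum principle}\label{sec:max}

We now show that Young's law holds wherever the density ratios are not much larger than those of the model and a definite part of the wall is wet.

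\begin{theorem}[Boundary maximum principle]\label{thm:young}
Given $c\in(0,1)$, there is $\delta_1(n,c)\in(0,\frac{1-c}2)$ with the following property. Let $V$ be an integral capillary varifold in $B_1$ satisfying \eqref{eq:D} with $\lambda=\frac{1+c}2+\delta_1$, and suppose
\[
0\in\Gamma,\qquad \Lambda\leq\delta_1,\qquad |b-c|\leq\delta_1,\qquad \cH^n(S\cap B_{\delta_1})\geq\tfrac14\omega_n\delta_1^n .
\]
Then Young's law holds at $0$.
\end{theorem}

\begin{lemma}[Cones in a wedge]\label{lem:wedge}
Let $V$ be a stationary cone with vertex $0\in\Gamma$, satisfying \eqref{eq:D}. Suppose $\ell\geq0$ on $M$, where $\ell$ is linear and $\ell|_W\neq0$. Then $V_I$ is $k\geq1$ times a half-plane with edge $A=W\cap\{\ell=0\}$.
\end{lemma}

\begin{proof}
Replacing $\ell$ by $\ell+t$, we may assume $\ell\geq t$ on $M$. The field $Z=\ell\,Dt-t\,D\ell$ satisfies
\[
\dv_TZ=0,\qquad Z\cdot x=0,\qquad D(t/\ell)=Z/\ell^2,\qquad |Z|\leq C\ell\ \text{ on }M .
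\]
Let $\phi\geq0$ be a radial cutoff. Let $\psi\geq0$ vanish on $(-\infty,1]$ and equal $1$ on $[2,\infty)$. The field $\phi\,\psi(t/\tau)\,(t/\ell)Z$ is smooth near $M$, and we test \eqref{eq:cap} with it. Since $x\in T$ a.e., the derivative of $\phi$ contributes nothing, and we get
\[
\int\phi\,\psi(t/\tau)\,\ell^{-2}|\pi_TZ|^2d\mu\leq C\mu\big(\spt\phi\cap\{0<t<2\tau\}\big),
\]
where $\pi_T$ is the projection onto $T$ and $C$ is independent of $\tau$. Let $\tau\to0$. It follows that $T=Z^\perp\supset A$ a.e.

Testing with $\zeta e$, for $e\in A$ and $\zeta\in C^1_c(\{t>0\})$, now gives $\int\partial_e\zeta\,d\mu=0$. So the cone $M$ is invariant under $A$, and is a union of half-planes with edge $A$. By Lemma \ref{lem:mean}, $\mu$ has density at least $1$ at every point of $M\setminus W$, so each half-plane contributes at least $1/2$ to $\Theta(0)<1$. There is thus only one, and constancy applies.
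\end{proof}

\begin{lemma}[Liouville theorem]\label{lem:liouville}
Let $V$ be stationary in $\R^{n+1}$, with $b\equiv c\in(0,1)$ and satisfying \eqref{eq:D} with $\lambda=\frac{1+c}2$. Suppose $\Gamma\neq\emptyset$ and $\cH^n(S)>0$. Then $\Gamma$ is an $(n-1)$-plane, and one of the two halves of $W\setminus\Gamma$ is wet.
\end{lemma}

\begin{proof}
Theorem \ref{thm:compact}, applied to the constant sequence, gives $\cH^n(\Gamma)=0$. So there is a wet point. After a translation and a dilation, it is the origin and $\operatorname{dist}(0,M)=1$. For small $\tau(n)>0$ consider
\[
f(x)=\tau|x|^{-n}-t .
\]
This function is positive on $\Gamma$ and at most $\tau|x|^{-n}$ on $M$. So $f|_M$ attains a positive maximum at some point $q$, and $|q|\geq1$, $t(q)<\tau$. Put $P=Df(q)^\perp$ and $\xi=q/|q|$. Then $|Df(q)-e_1|\leq n\tau$ and $|\xi\cdot e_1|\leq\tau$, so $|\pi_P\xi|$ is close to $1$, and
\[
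\tr_PD^2f(q)=n\tau|q|^{-n-2}\big((n+2)|\pi_P\xi|^2-n\big)>0 .
\]
By Lemma \ref{lem:max}, $q\in W$.

On the disc $W\cap B_{|q|}$ we have $f>f(q)$. So this disc misses $M$, and it is wet. A tangent cone $V'$ at $q$ therefore has $M'\subset\{Df(q)\cdot x\leq0\}$ and $S'\supset W\cap\{q\cdot x<0\}$. By Lemma \ref{lem:wedge}, $V'_I$ is $k\geq1$ times a half-plane with edge $W\cap q^\perp$. Hence $\Theta(q)\geq\frac{1+c}2$. By \eqref{eq:D} and Lemma \ref{lem:mono}, $\Theta(q,\cdot)$ is constant and $V$ is a cone with vertex $q$. So $V$ is a translate of $V'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:young}]
We first claim that, for $\delta_1$ small,
\begin{equation}\label{eq:wet}
\cH^n(S\cap B_r)\geq\tfrac14\omega_nr^n\qquad\text{for all }r\leq\delta_1 .
\end{equation}
Otherwise, by continuity in $r$, there are $V_i$ satisfying the hypotheses with $\delta_1\to0$, and radii $r_i\to0$ at which equality holds in \eqref{eq:wet}. Dilate by $1/r_i$ and apply Theorem \ref{thm:compact}. The limit satisfies the hypotheses of Lemma \ref{lem:liouville}, with $0\in\Gamma$ and $\cH^n(S\cap B_1)=\omega_n/4$. But that lemma gives $\cH^n(S\cap B_1)\geq\omega_n/2$. This proves \eqref{eq:wet}.

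Let $f$ and $N$ be as in Definition \ref{def:young}. Normalize at $0$, and write $N=\cos\theta'\,e_1+\sin\theta'\,e$ with $e\in W$ a unit vector and $\theta'\in(0,\pi)$. A tangent cone $V'$ at $0$ has $M'\subset\{N\cdot x\leq0\}$. By Lemma \ref{lem:wedge} and Corollary \ref{cor:one}, $V_I'$ is a half-plane of multiplicity one, with edge $W\cap e^\perp$ and some direction $\cos\vartheta\,e-\sin\vartheta\,e_1$. The inclusion says that $\sin(\theta'-\vartheta)\leq0$, that is, $\theta'\leq\vartheta$. By \eqref{eq:balance},
\[
N\cdot e_1=\cos\theta'\geq\cos\vartheta=b(0)(\chi_--\chi_+)\geq-b(0).
\]
If $W\cap\{f>f(0)\}$ is dry near $0$, then $\chi_+=0$. In that case $\chi_-=1$ by \eqref{eq:wet}, and so $N\cdot e_1\geq b(0)$.
\end{proof}

\section{Regularity and main theorems}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Reflecting $x_{n+1}$ if necessary, we assume $\theta<\pi/2$. Let $V_i$ satisfy the hypotheses with $E_i\to0$. It suffices to prove the conclusion along a subsequence, with $C=C(n,\theta,\alpha,\lambda_0)$. After swapping we may assume that $b_i(0)\geq0$ and $b_i\to c\in[0,1]$. The bound on $m(V_i)$ then reads
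\[
\mu_i(B_1)+c\,\cH^n(S_i)\leq(\lambda_0+o(1))\,\omega_n .
\]

\emph{Step 1: Convergence to the model.} By Lemma \ref{lem:mono}, the mass ratios of $\mu_i$ are locally uniformly bounded. So a subsequence of $V_{I,i}$ converges to a varifold which is supported in $P_\theta^-$ and has no mass on $P_\theta\cap W$. By constancy it is $k[P_\theta^-]$, with $k\geq0$. If $c>0$, then $1_{S_i}$ is constant on each of the sets $W\cap B_1\cap\{\pm\nu_\theta\cdot x>E_i\}$, and we may assume that the values $\chi_\pm$ do not depend on $i$. If $c=0$, put $\chi_\pm=0$. The limit of $V_i$ is thus the restriction to $B_1$ of a cone which satisfies \eqref{eq:cap} with $\Lambda=0$, and whose density is
\[
\Theta_\infty=\tfrac12(k+c\chi_++c\chi_-)\leq\lambda_0 .
\]

The proof of Lemma \ref{lem:mono} does not use the lower bound on the multiplicity. Letting $R\to\infty$ there shows that all density ratios of this cone are at most $\Theta_\infty$. The cone gives no mass to spheres, so $\Theta_i(x,1/10)\leq\Theta_\infty+o(1)$ uniformly for $x\in B_{7/8}\cap\{t\geq0\}$. By Lemma \ref{lem:mono} again,
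\begin{equation}\label{eq:ratios}
\Theta_i(x,r)\leq\Theta_\infty+o(1)\qquad\text{uniformly for }x\in B_{7/8}\cap\{t\geq0\},\ r\leq1/10 .
\end{equation}
In particular \eqref{eq:D} holds with $\lambda=(1+\lambda_0)/2$ in each ball $B_{1/16}(x)$ with $x\in B_{13/16}$. Lemma \ref{lem:nondeg} at a point of $M_i\cap B_{1/2}$ gives $k>0$, and Corollary \ref{cor:one} gives $k=1$. By \eqref{eq:balance}, $\cos\theta=c(\chi_--\chi_+)$. Therefore
\[
c=\cos\theta,\qquad\chi_-=1,\qquad\chi_+=0,\qquad\Theta_\infty=\tfrac{1+c}2 .
\]

\emph{Step 2: Decay at every point.} For fixed $r\leq1/16$, we have $\cH^n(S_i\cap B_r(p))\to\frac12\omega_nr^n$ uniformly in $p\in\Gamma_i\cap B_{13/16}$. By \eqref{eq:ratios} and Theorem \ref{thm:young} in $B_{1/16}(p)$, Young's law holds at all these points for large $i$.

Now fix a large $i$ and drop the index. Put $E'=E+|b-\cos\theta|_{C^0}$, which is as small as we wish. Theorem \ref{thm:decay} in $B_{1/16}(x)$ gives \eqref{eq:decay} for every $x\in M\cap B_{3/4}$. (For $|y-x|\geq1/16$ the inequality is trivial.)

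\medskip
\emph{Step 3: $M$ is a graph.} Let $\Pi$ be the projection onto $P_\theta$ along $e_{n+1}$. It preserves $t$ and moves the points of $M$ by at most $CE$. By \eqref{eq:decay} it is injective on $M\cap B_{3/4}$. The set $\Pi(M)\cap\Omega$ is relatively closed in $\Omega$ and meets the connected set $\Omega\setminus W$.

If this set is not all of $\Omega$, there are an open disc in $\Omega\setminus\Pi(M)$ and a point $x\in M\cap B_{3/4}\setminus W$ with $\Pi(x)$ on its boundary. Normalize at $x$ and blow up. By Theorem \ref{thm:compact} and \eqref{eq:decay}, we obtain a nonzero stationary varifold in a ball, supported in one half of a hyperplane through the center. This contradicts constancy.

So $M\cap\Pi^{-1}(\Omega)$ is the graph of a function $u$ on $\Omega$, with $|u|\leq CE$. By \eqref{eq:decay}, at each point of the half-ball $\Omega$ the function $u$ has an affine approximation of slope at most $CE'$, with error at most $CE'r^{1+\alpha}$ at distance $r$. Hence $|u|_{C^{1,\alpha}(\Omega)}\leq CE'$.

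\medskip
\emph{Step 4: The angle and the linear bound.} By Step 1, $W$ is dry above the graph and wet below it. Extend $u$ to a $C^1$ function across $P_\theta\cap W$. Apply Young's law to the two functions $\pm\big(\nu_\theta\cdot x-\sin\theta\,u(\Pi x)\big)$, which vanish on $M$. This gives $g(N,\nu_g)=b$ on $\Gamma\cap B_{1/2}$ for the upward normal $N$.

In particular $|b-\cos\theta|_{C^0}\leq C(|Du|_{C^0}+\Lambda)$. By interpolation, for all small $r$,
\[
E'\leq CE+C|Du|_{C^0}\leq CE/r+Cr^\alpha E' .
\]
Fixing $r$ small gives $E'\leq CE$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:second}]
After swapping and reflecting we may assume $\theta<\pi/2$. The mass measures of $V_i$ converge to that of $V^{(\theta)}$. So \eqref{eq:ratios} holds, by the same argument, with $\Theta_\infty=(1+\cos\theta)/2$. In $\{t>0\}$ we have $\mu_i\to\cH^n\llcorner P_\theta^-$, so Lemma \ref{lem:nondeg} gives $M_i\to P_\theta^-$ in $B_{3/4}$. The dilated varifolds therefore meet $B_{1/2}$, and they have $E_i\to0$ and $m\to\Theta_\infty<1$.
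\end{proof}

\section{Appendix: first variation control}

This section is not used above. The boundary measure $\sigma$ of $V$, in the sense of \cite{DEGL}, is given by
\begin{equation}\label{eq:sigma}
\sigma(\phi)=\int\Big(\dv^g_T(\phi\nu_g)+\phi\,g(H,\nu_g)\Big)d\mu,\qquad\phi\in C^1_c(U).
\end{equation}
By \eqref{eq:sub} with $F=t$, this is a nonnegative Radon measure. It is supported in $\Gamma$, and it passes to the limit in Theorem \ref{thm:compact}.

\begin{theorem}[First variation control]\label{thm:fv}
Given $\lambda_0\in(0,1)$, there are $\gamma,\delta,C>0$, depending only on $n$ and $\lambda_0$, with the following property. Let $V$ be a capillary varifold in $B_1$ with $m(V)\leq\lambda_0$ and $\Lambda\leq\delta$. Then for $x\in M\cap B_{2\gamma}$, $p\in\Gamma\cap B_{2\gamma}$ and $r\leq\gamma$,
\[
r^n/C\leq\mu(B_r(x))\leq Cr^n,\qquad r^{n-1}/C\leq\sigma(B_r(p))\leq Cr^{n-1},
\]
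and $\Gamma\cap B_{2\gamma}$ is covered by at most $Cr^{1-n}$ balls of radius $r$. In $B_\gamma$, each of $V_I$ and $V_B$ has $g$-first variation at most $C$, and $\spt\sigma=\Gamma$ is $(n-1)$-rectifiable.
\end{theorem}

\begin{proof}
For $\gamma,\delta$ small, Lemma \ref{lem:mono} with $R$ close to $1$ gives \eqref{eq:D} in $B_{8\gamma}$ with $\lambda=(1+\lambda_0)/2$. With Lemma \ref{lem:nondeg} this gives the bounds for $\mu$. A cutoff in \eqref{eq:sigma} gives the upper bound for $\sigma$.

Suppose the lower bound for $\sigma$ fails for every $\delta$ and $C$. Rescaling and Theorem \ref{thm:compact} give a stationary varifold in $B_1$ with $0\in\Gamma$ and $\sigma=0$. A tangent cone at $0$ then has $\sigma=0$ and $\mu\neq0$. But on a cone, a nonincreasing cutoff $\phi(|x|)$ has
\[
\sigma(\phi)=\int|\phi'(|x|)|\,\frac t{|x|}\,d\mu>0 .
\]
This contradiction proves the lower bound. The covering bound follows by taking a maximal $r$-separated subset of $\Gamma\cap B_{2\gamma}$.

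The $\tau$-neighborhood of $\Gamma$ therefore has $\mu$-measure at most $C\tau$ in $B_\gamma$. Let $\zeta_\tau$ be a cutoff which vanishes near $\Gamma$, equals $1$ outside this neighborhood, and has $|D\zeta_\tau|\leq C/\tau$. For any $X\in C^1_c(B_\gamma;\R^{n+1})$, the field $\zeta_\tau X$ agrees near $M$ with a field that vanishes on $W$. So \eqref{eq:cap} gives $|\int\zeta_\tau\dv^g_TX\,d\mu|\leq C\sup|X|$, and letting $\tau\to0$ bounds the first variation of $V_I$. The bound for $V_B$ follows from \eqref{eq:cap} for tangential fields, and from $|\dv^g_W(\phi\nu_g)|\leq C|\phi|$ for normal fields.

For rectifiability we follow \cite[Section 3.4]{DEGL}. At $\sigma$-a.e.\ $p$, the function $\Theta(\cdot)$ is approximately continuous with respect to $\sigma$. Let $V'$ be a tangent cone at such a point, and let $q\in\Gamma'=\spt\sigma'$. Then $q$ is a limit of rescaled points of $\Gamma$ whose densities tend to $\Theta(p)$. By Lemma \ref{lem:mono}, $\Theta'(q)\geq\Theta(p)=\Theta'(0)$, so $V'$ is a cone with vertex $q$ as well. Hence $\Gamma'$ is a linear subspace and $\sigma'$ is invariant under it. Its dimension is $n-1$, by the bounds for $\sigma'$. We conclude by the Marstrand--Mattila criterion \cite[Theorem 16.7]{Ma}: a Radon measure is $(n-1)$-rectifiable if, at almost every point, its lower and upper $(n-1)$-densities are positive and finite and all its tangent measures are multiples of $\cH^{n-1}$ on $(n-1)$-planes.
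\end{proof}

\begin{thebibliography}{99}

\bibitem{Al1} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. \textbf{95} (1972), 417--491.

\bibitem{Al2} W. K. Allard, \emph{On the first variation of a varifold: boundary behavior}, Ann. of Math. \textbf{101} (1975), 418--446.

\bibitem{BP} G. Barles and B. Perthame, \emph{Discontinuous solutions of deterministic optimal stopping time problems}, RAIRO Mod\'el. Math. Anal. Num\'er. \textbf{21} (1987), 557--579.

\bibitem{Ca} L. A. Caffarelli, \emph{A Harnack inequality approach to the regularity of free boundaries. Part III}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. \textbf{15} (1988), 583--602.

\bibitem{DEGL} L. De Masi, N. Edelen, C. Gasparetto, and C. Li, \emph{Regularity of minimal surfaces with capillary boundary conditions}, arXiv:2405.20796. Statement numbers refer to the arXiv version.

\bibitem{DGS} G. De Philippis, C. Gasparetto, and F. Schulze, \emph{A short proof of Allard's and Brakke's regularity theorems}, Int. Math. Res. Not. (2024), no. 9, 7594--7613.

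\bibitem{DM} G. De Philippis and F. Maggi, \emph{Regularity of free boundaries in anisotropic capillarity problems and the validity of Young's law}, Arch. Ration. Mech. Anal. \textbf{216} (2015), 473--568.

\bibitem{DNR} A. De Rosa, R. Neumayer, and R. Resende, \emph{Rigidity of critical points of hydrophobic capillary functionals}, arXiv:2509.22532.

\bibitem{DS} D. De Silva, \emph{Free boundary regularity for a problem with right hand side}, Interfaces Free Bound. \textbf{13} (2011), 223--238.

\bibitem{GJ} M. Gr\"uter and J. Jost, \emph{Allard type regularity results for varifolds with free boundaries}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. \textbf{13} (1986), 129--169.

\bibitem{KT} T. Kagaya and Y. Tonegawa, \emph{A fixed contact angle condition for varifolds}, Hiroshima Math. J. \textbf{47} (2017), 139--153.

\bibitem{Ma} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

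\bibitem{Sa} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations \textbf{32} (2007), 557--578.

\bibitem{Si} L. Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal. Austral. Nat. Univ., vol. 3, Canberra, 1983.

\bibitem{Ta} J. E. Taylor, \emph{Boundary regularity for solutions to various capillarity and free boundary problems}, Comm. Partial Differential Equations \textbf{2} (1977), 323--357.

\bibitem{Wa} G. Wang, \emph{Allard-type regularity for varifolds with prescribed contact angle}, arXiv:2403.17415.

\bibitem{Wh} B. White, \emph{The maximum principle for minimal varieties of arbitrary codimension}, Comm. Anal. Geom. \textbf{18} (2010), 421--432.

\end{thebibliography}

\end{document}
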